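\documentclass{elsarticle}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\begin{document}

\begin{frontmatter}
\title{A mean value proof of the Liouville theorem for stable at infinity solutions of the Lane-Emden system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Mtiri and Ye showed that, below the Sobolev hyperbola, no positive solution of $-\Delta u=v^p$, $-\Delta v=u^\theta$ in $\R^N$ is stable outside a compact set. We give a short and self-contained proof, based on the mean value formula, which treats all $p,\theta>0$ at once.
\end{abstract}
\end{frontmatter}

\section{Introduction}

This note concerns $C^2$ solutions of the Lane-Emden system
\begin{align}\label{sys}
-\Delta u=v^p,\quad -\Delta v=u^\theta,\quad u,v>0\quad\mbox{in }\R^N,
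\end{align}
with $p,\theta>0$. The Lane-Emden conjecture asserts that there are none below the Sobolev hyperbola, that is, when
\begin{align}\label{sub}
\frac1{p+1}+\frac1{\theta+1}>\frac{N-2}{N}.
\end{align}
For $p\theta>1$ we set
\begin{align*}
\alpha=\frac{2(p+1)}{p\theta-1},\quad \beta=\frac{2(\theta+1)}{p\theta-1},\quad
\gamma=\alpha(\theta+1)=\beta(p+1).
\end{align*}
Then $\frac1{p+1}+\frac1{\theta+1}=1-\frac2\gamma$, so \eqref{sub} reads $N<\gamma$.

\medskip
The radial case of the conjecture is due to Mitidieri \cite{M93,M96}. Dimension three was settled by Serrin-Zou \cite{SZ} and Pol\'a\v cik-Quittner-Souplet \cite{PQS}, and dimension four by Souplet \cite{S}. A proof in all dimensions was recently given by OpenAI \cite{OAI}; see also Mitidieri \cite{M26}, and Mei-Wei \cite{MW} for the fractional system. It controls the error in a localized Pohozaev identity by slicing the superlevel sets of $u$ and $v$ into intervals and comparing these in pairs.

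\medskip
Much less is needed under a stability assumption. We call $(u,v)$ {\sl stable} in an open set $\Omega$ if there are positive $\xi,\zeta\in C^2(\Omega)$ with
\begin{align}\label{st}
-\Delta\xi\ge pv^{p-1}\zeta,\quad -\Delta\zeta\ge\theta u^{\theta-1}\xi\quad\mbox{in }\Omega.
\end{align}
It is {\sl stable outside a compact set} if it is stable in every smooth bounded domain whose closure avoids some fixed compact set. The definition of Montenegro \cite{Mo}, used in \cite{MY}, requires equality in \eqref{st} after adding $\eta\xi$ and $\eta\zeta$ to the right hand sides, for some $\eta\ge0$. It therefore implies \eqref{st}.

\medskip
For the scalar equation, solutions stable outside a compact set were classified by Farina \cite{F}. Cowan \cite{C} and Hajlaoui-Harrabi-Mtiri \cite{HHM} proved Liouville theorems for stable solutions of the system. Our purpose is to give a simple proof of the following result of Mtiri-Ye \cite[Theorem 1.1]{MY}.

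\begin{thm}\label{main}
Let $N\ge1$ and let $p,\theta>0$ satisfy \eqref{sub}. Then no solution of \eqref{sys} is stable outside a compact set.
\end{thm}

The proof in \cite{MY} first excludes globally stable solutions, using \cite{HHM} if $p,\theta\ge1$ and an $m$-biharmonic equation otherwise. It then obtains pointwise decay by a blow-up argument, and ends with the Pohozaev identity. (The separate theorem of \cite{MY} on the $m$-biharmonic equation is not considered here.) Huang-Zou \cite{HZ} showed, with the help of elliptic $L^q$ estimates, that an energy bound on annuli can replace the pointwise decay.

\medskip
The work closest to ours is that of Li-Lu-Zhang \cite{LLZ}. Their concern is the supercritical range, but their Lemma 3.3 gives the energy bound on annuli for all $p\theta>1$, and together with their Lemma 3.5 it yields Theorem \ref{main} for these exponents. They turn stability into a bilinear inequality for a Green function, apply it to cut-offs of $u^\theta$ and $v^p$, and gain the factor $(p\theta)^{-1/2}<1$. We exploit the same gain, and Lemma \ref{bil} below is a variant of their inequalities (2.7) and (3.3). To obtain the energy bound, they also need an operator norm bound, the Newton representation of $(u,v)$, integral estimates for $u^\theta$ and $v^p$ at all large scales, a comparison between the Green function and the Newton kernel, and a commutator estimate for the cut-off.

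\medskip
We replace all of these by one formula: a function equals its mean over a ball of radius $h$, plus a potential whose kernel $K_h$ is nonnegative and {\sl supported in that ball}. The means of $u$ and $v$ are bounded pointwise by powers of $h$. The same formula applied to $\xi$ and $\zeta$ controls the potentials. Since $K_h$ has compact support, no cut-off function is needed, and we get a purely local estimate. For an open set $\Omega$ and $r>0$, write $\Omega_r=\{x\in\Omega:\ {\rm dist}(x,\partial\Omega)>r\}$.

\begin{prop}\label{en}
Let $p\theta>1$ and let $\Omega\subset\R^N$ be bounded and open. If $(u,v)$ is a bounded, positive, stable solution of the system in $\Omega$, then
\begin{align*}
\int_{\Omega_r}\left(u^{\theta+1}+v^{p+1}\right)dx\le C(N,p,\theta)\,|\Omega|\,r^{-\gamma},\quad\forall\; r>0.
\end{align*}
\end{prop}

When $N<\gamma$, this shows that a solution stable outside a compact set has finite energy. We conclude with the Pohozaev identity in the double integral form used in \cite{OAI,MW}, where passing to the limit requires only dominated convergence.

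\medskip
Proposition \ref{en} is proved in section 2 and Theorem \ref{main} in section 3. The appendix verifies the two known identities that we use, so the proof relies on none of the results quoted above. Throughout, $B_r(x)$ is the open ball, $B_r=B_r(0)$ and $\sigma=N|B_1|$. The positive constants $c,C$ depend only on $N,p,\theta$.

\section{Energy estimate for stable solutions}

Let $M_hw(x)$ be the mean of $w$ over $B_h(x)$, and define
\begin{align}\label{K}
K_h(z)=\frac1\sigma\int_{|z|}^\infty\left(1-\frac{s^N}{h^N}\right)_+\frac{ds}{s^{N-1}}.
\end{align}
This kernel is nonnegative, even, and zero outside $B_h$. We use the classical mean value formula in the following form, proved in the appendix.

\begin{lem}\label{mv}
We have $\int K_h\,dz=\frac{h^2}{2(N+2)}$. If $w$ is $C^2$ near $\overline{B_h(x)}$, then
\begin{align}\label{mean}
w(x)=M_hw(x)+K_h*(-\Delta w)(x).
\end{align}
\end{lem}

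We estimate the two terms of \eqref{mean} in turn. The first estimate is a version of the well-known bounds for averages in \cite{M96,SZ}, and does not use stability.

\begin{lem}\label{av}
Let $p,\theta>0$, and let $(u,v)$ be a positive solution of the system near $\overline{B_{5h}(x)}$. Then
\begin{align}\label{av1}
\big(M_hu(x)\big)^{p\theta-1}\le Ch^{-2(p+1)},\quad
\big(M_hv(x)\big)^{p\theta-1}\le Ch^{-2(\theta+1)}.
\end{align}
In particular, $M_hu(x)\le Ch^{-\alpha}$ and $M_hv(x)\le Ch^{-\beta}$ if $p\theta>1$.
\end{lem}

\noindent{\bf Proof.} Put $a=M_hu(x)$ and $b=M_hv(x)$. For $z\in B_{2h}(x)$ we have $B_h(x)\subset B_{3h}(z)\subset B_{5h}(x)$, so \eqref{mean} gives $v(z)\ge M_{3h}v(z)\ge3^{-N}b$. By \eqref{mean} again,
$$u\ge K_h*v^p\ge ch^2b^p\quad\mbox{in }B_h(x).$$
Hence $a\ge ch^2b^p$, and by symmetry $b\ge ch^2a^\theta$. Inserting each inequality into the other gives \eqref{av1}. \qed

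\medskip
The second estimate is the only place where \eqref{st} is used. Its proof is the Schur test.

\begin{lem}\label{bil}
Let $(u,v)$ be stable in a bounded open set $\Omega$, and let $D\subset\Omega_h$ be open. Then
\begin{align*}
2\sqrt{p\theta}\iint_{D\times D}K_h(x-y)u^\theta(x)v^p(y)\,dxdy\le\int_D\left(u^{\theta+1}+v^{p+1}\right)dx.
\end{align*}
\end{lem}

\noindent{\bf Proof.} Since $\xi,\zeta>0$, \eqref{st} and \eqref{mean} give
\begin{align}\label{sup}
K_h*(pv^{p-1}\zeta)\le\xi,\quad K_h*(\theta u^{\theta-1}\xi)\le\zeta\quad\mbox{in }D.
\end{align}
The inequality $2\sqrt{p\theta}\le pt+\theta/t$, with $t=\frac{u(x)\zeta(y)}{\xi(x)v(y)}$, yields
\begin{align*}
2\sqrt{p\theta}\,u^\theta(x)v^p(y)\le
\frac{u^{\theta+1}(x)}{\xi(x)}\,(pv^{p-1}\zeta)(y)
+\frac{v^{p+1}(y)}{\zeta(y)}\,(\theta u^{\theta-1}\xi)(x).
\end{align*}
Multiply by $K_h(x-y)$ and integrate over $D\times D$. On the right, integrate first in $y$ for the first term and first in $x$ for the second, and apply \eqref{sup}. \qed

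\medskip
\noindent{\bf Proof of Proposition \ref{en}.} Set
$$E(r)=\int_{\Omega_r}\left(u^{\theta+1}+v^{p+1}\right)dx,\qquad Q=\sup_{r>0}\,r^\gamma E(r).$$
Then $Q<\infty$, because $u$, $v$ and $\Omega$ are bounded. As is usual for interior estimates, we bound $Q$ by a fraction of itself plus a known quantity. Since $p\theta>1$, we can fix $\delta=\delta(p,\theta)\in(0,\frac15)$ such that
$$\lambda:=\delta+\frac{(1-\delta)^{-\gamma}}{\sqrt{p\theta}}<1.$$
Let $r>0$ and $h=\delta r$. By \eqref{mean}, we have in $\Omega_r$
\begin{align}\label{split}
u^{\theta+1}+v^{p+1}=\Big[u^\theta M_hu+v^pM_hv\Big]+\Big[u^\theta\,(K_h*v^p)+v^p\,(K_h*u^\theta)\Big].
\end{align}
As $5h<r$, Lemma \ref{av} gives $(M_hu)^{\theta+1}+(M_hv)^{p+1}\le Ch^{-\gamma}$ in $\Omega_r$. By Young's inequality, the first bracket is therefore at most $\delta(u^{\theta+1}+v^{p+1})+Cr^{-\gamma}$.

For the second bracket, take $D=\Omega_{r-h}\subset\Omega_h$. This set contains $B_h(x)$ for every $x\in\Omega_r$. Since $K_h$ is even and vanishes outside $B_h$, the integral of the second bracket over $\Omega_r$ is at most
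$$2\iint_{D\times D}K_h(x-y)u^\theta(x)v^p(y)\,dxdy\le\frac{E(r-h)}{\sqrt{p\theta}},$$
where we used Lemma \ref{bil}. Integrating \eqref{split} over $\Omega_r$, we thus obtain
$$r^\gamma E(r)\le\delta r^\gamma E(r)+C|\Omega|+\frac{r^\gamma E\big((1-\delta)r\big)}{\sqrt{p\theta}}\le\lambda Q+C|\Omega|.$$
Taking the supremum over $r$ gives $(1-\lambda)Q\le C|\Omega|$. \qed

\section{Proof of Theorem \ref{main}}

For $N\ge3$, let $\Gamma(z)=\frac{|z|^{2-N}}{(N-2)\sigma}$ be the Newton kernel. Letting $h\to\infty$ in \eqref{mean} and \eqref{av1} recovers three known facts about entire solutions.

\begin{lem}\label{rep}
If $(u,v)$ solves \eqref{sys}, then $p\theta>1$, $N\ge3$, and
\begin{align}\label{newton}
u=\Gamma*v^p,\quad v=\Gamma*u^\theta.
\end{align}
\end{lem}

\noindent{\bf Proof.} By \eqref{mean}, $M_hu(0)\le u(0)$. If $p\theta\le1$, then \eqref{av1} gives $0<u(0)^{p\theta-1}\le Ch^{-2(p+1)}$ for all $h>0$, which is impossible. So $p\theta>1$, and $M_hu,M_hv\to0$ as $h\to\infty$. By \eqref{K}, $K_h$ increases to $\Gamma$ if $N\ge3$, and to $+\infty$ if $N\le2$. Monotone convergence in \eqref{mean} now excludes $N\le2$ and gives \eqref{newton}. \qed

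\medskip
As in \cite{OAI}, consider the measure $d\mu=\Gamma(x-y)u^\theta(x)v^p(y)\,dxdy$ on $\R^N\times\R^N$. By \eqref{newton} and Tonelli's theorem, its total mass is
\begin{align}\label{mass}
m=\int_{\R^N}u^{\theta+1}dx=\int_{\R^N}v^{p+1}dx\in(0,\infty].
\end{align}
The Pohozaev identity takes the following form (see \cite{OAI} and \cite[Section 3]{MW}), which is also proved in the appendix.

\begin{lem}\label{poh}
If $(u,v)$ solves \eqref{sys} and $X\in C_c^1(\R^N,\R^N)$, then
\begin{align}\label{P}
\begin{split}
&\int_{\R^N}\left(\frac{u^{\theta+1}}{\theta+1}+\frac{v^{p+1}}{p+1}\right){\rm div}X\,dx\\
&\qquad=(N-2)\iint\frac{\big(X(x)-X(y)\big)\cdot(x-y)}{|x-y|^2}\,d\mu.
\end{split}
\end{align}
\end{lem}

\noindent{\bf Proof of Theorem \ref{main}.} Assume \eqref{sub}, and let $(u,v)$ be a solution of \eqref{sys} which is stable outside a compact set. By Lemma \ref{rep}, $p\theta>1$ and $3\le N<\gamma$. For all large $R$, Proposition \ref{en} applies with $\Omega=\{R<|x|<5R\}$ and $r=R$, and gives
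$$\int_{2R<|x|<4R}\left(u^{\theta+1}+v^{p+1}\right)dx\le CR^{N-\gamma}.$$
Summing over $R=2^j$ with $j$ large, we see that $m<\infty$.

Fix $\phi\in C_c^1(\R^N)$ with $\phi=1$ in $B_1$, and use $X_R(x)=\phi(x/R)\,x$ in \eqref{P}. The Lipschitz constant of $X_R$ does not depend on $R$. So ${\rm div}X_R$ and the quotient on the right of \eqref{P} are bounded uniformly in $R$. They tend pointwise to $N$ and to $1$ respectively, because $X_R(x)=x$ in $B_R$. By \eqref{mass} and dominated convergence,
$$\left(\frac N{\theta+1}+\frac N{p+1}\right)m=(N-2)\,m.$$
Since $0<m<\infty$, this contradicts \eqref{sub}. \qed

\section{Appendix}

\noindent{\bf Proof of Lemma \ref{mv}.} By Tonelli's theorem,
$$\int K_h\,dz=\frac1N\int_0^h\left(1-\frac{s^N}{h^N}\right)s\,ds=\frac{h^2}{2(N+2)}.$$
Let $g(s)$ be the mean of $w$ over $\partial B_s(x)$. Then $g(0^+)=w(x)$ and $M_hw(x)=Nh^{-N}\int_0^hg(s)s^{N-1}ds$, so an integration by parts gives
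$$w(x)-M_hw(x)=-\int_0^h\left(1-\frac{s^N}{h^N}\right)g'(s)\,ds.$$
By the divergence theorem, $g'(s)=\sigma^{-1}s^{1-N}\int_{B_s(x)}\Delta w\,dy$. Substituting this and exchanging the integrals gives \eqref{mean}. \qed

\medskip
\noindent{\bf Proof of Lemma \ref{poh}.} We have $\nabla\Gamma(z)=-(N-2)\Gamma(z)\,z/|z|^2$. Thus $|\nabla\Gamma|$ is integrable in $B_1$ and is at most $(N-2)\Gamma$ outside $B_1$. By \eqref{newton}, $|\nabla\Gamma|*v^p$ is then locally bounded. Fubini's theorem shows that $\nabla u=(\nabla\Gamma)*v^p$ in the sense of distributions, hence almost everywhere, and that
$$\int_{\R^N}\frac{u^{\theta+1}}{\theta+1}\,{\rm div}X\,dx=-\int_{\R^N}u^\theta X\cdot\nabla u\,dx=(N-2)\iint\frac{X(x)\cdot(x-y)}{|x-y|^2}\,d\mu.$$
The last integral converges absolutely, since $X$ has compact support. In the same way,
$$\int_{\R^N}\frac{v^{p+1}}{p+1}\,{\rm div}X\,dy=(N-2)\iint\frac{X(y)\cdot(y-x)}{|x-y|^2}\,d\mu.$$
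The sum of these two equalities is \eqref{P}. \qed

\end{document}
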